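# A Short Classification of the Maximal Abelian Subalgebras of the Euclidean and Poincaré Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomova and Winternitz classified the maximal Abelian subalgebras (MASAs) of $e(p,0)$ and $e(p,1)$ under the isometry and conformal groups. Their decomposition theorems are proved here by elementary linear algebra, with no use of the MASAs of $o(p,1)$ or $o(p,2)$. Every MASA splits off a line or a plane, unless its linear parts are nilpotent and its translations form a null line. That case is settled by one commutator. We also obtain exact criteria for conjugacy: the continuous parameters are a multiset of points on a line, taken modulo affine maps for the isometry group and modulo projective maps for the conformal group.

## 1 Introduction

Let $M(p,q)$ be the real flat space of signature $(p,q)$, with $q=0$ or $1$. Its isometry group is $E(p,q)$, with Lie algebra $e(p,q)$, and its conformal algebra is $o(p+1,q+1)$. The MASAs of $e(p,q)$ are the maximal commuting families of Killing fields. They supply ignorable coordinates for wave and Hamilton–Jacobi equations.

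This article gives a short proof of the main result of Thomova and Winternitz, the decomposition theorem for MASAs of $e(p,1)$ [1, Theorem 4.3]. Its Euclidean and conformal companions [1, Theorems 3.3 and 5.1] are proved as well. The lists in [1] contain some repetitions, and one statement on conformal maximality needs an exception. We prove the corrected statements and give examples showing that the corrections are necessary.

The proof in [1] rests on the classification of MASAs of pseudoorthogonal algebras by Hussin, Winternitz and Zassenhaus [2]. It runs through the possible translation subalgebras, constructs the splitting MASAs, and deforms these by cocycles, which are then reduced by coboundaries and normalizers. The sequel [3] applies the same scheme to $e(p,q)$. Here two short lemmas replace both the input from [2] and the separate treatment of splitting and nonsplitting algebras.

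Several ingredients have earlier sources. Invariant planes are used to reduce a single skew operator by Mars and Peón-Nieto [4]. Boucetta and Lebzioui [5] use them, together with the Euclidean quotient attached to a null line, for Lorentzian representations. Removing translation parts where a linear part is invertible is standard in affine geometry; see Fried, Goldman and Hirsch [6]. The commutator in Section 4.1 is a coordinate-free form of the one in [1, Theorem 4.2]. The null hyperplanes on which orbits degenerate, used below to prove inequivalence, appear in Barbot's description of unipotent spacetimes [7, Section 3.3]. No result of these papers is assumed.

Section 2 contains the reduction, and Section 3 reads off the Euclidean case. The main theorem is proved in Section 4. Section 5 treats the conformal group, and Section 6 concludes.

## 2 General formulation

### 2.1 Definitions

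Write $V=M(p,q)$, with scalar product $\langle\ ,\ \rangle$. Fix an orthonormal basis consisting of $e_1,\dots,e_p$ and, if $q=1$, a vector $e_0$ with $\langle e_0,e_0\rangle=-1$. A vector $v$ is *null* if $\langle v,v\rangle=0$. A subspace consisting of null vectors has dimension at most $q$.

An element of $e(V)$ is a vector field $x\mapsto Xx+v$ with $X\in o(V)$. We denote it by $X+P_v$. The bracket is
$$[X+P_v,\;Y+P_w]=[X,Y]+P_{Xw-Yv}. \tag{2.1}$$
Moving the origin to $c$, which is a conjugation by a translation, replaces $v$ by $v+Xc$. We use the skew operators $u\wedge v$, where
$$(u\wedge v)x=\langle u,x\rangle v-\langle v,x\rangle u,\qquad [X,u\wedge v]=Xu\wedge v+u\wedge Xv. \tag{2.2}$$
The usual generators are $P_\mu=P_{e_\mu}$ and $L_{\mu\nu}=e_\mu\wedge e_\nu$. Braces around generators denote their span.

A *MASA* is a subalgebra equal to its own centralizer. The linear parts of a MASA $\mathfrak a$ form a space $\mathfrak l$ of commuting operators. Let $T\subset V$ be their common kernel. By (2.1) and maximality,
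$$P_v\in\mathfrak a\iff v\in T. \tag{2.3}$$
We call $\mathfrak a$ *decomposable* if $\mathfrak l$ preserves both summands of an orthogonal decomposition of $V$ into two nonzero subspaces.

**Definition 2.1.** An *elementary generator with support $U$* is a nonzero translation along a nondegenerate line $U$, or a nonzero element of $o(U)$ for a nondegenerate plane $U$. A MASA is *null* if every element of $\mathfrak l$ is nilpotent and $T$ is a null line.

### 2.2 Classification strategy

We remove elementary generators one at a time.

**Lemma 2.1.** *Let $\zeta$ be elementary with support $U$. The MASAs of $e(V)$ containing $\zeta$ are exactly the algebras $\mathbb R\zeta\oplus\mathfrak b$, where $\mathfrak b$ is a MASA of $e(U^\perp)$.*

*Proof.* If $\zeta$ is a translation, $Y+P_w$ commutes with it exactly when $YU=0$. If $\zeta\in o(U)$, it has image $U$ and kernel $U^\perp$, and it spans $o(U)$. Then $Y+P_w$ commutes with it exactly when $YU\subset U$ and $w\in U^\perp$. In both cases the centralizer of $\zeta$ is $\mathbb R\zeta\oplus e(U^\perp)$. The MASAs containing $\zeta$ are the MASAs of this centralizer. $\square$

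**Lemma 2.2.** *Let $V\ne0$. A MASA $\mathfrak a$ of $e(V)$ is either null or, for a suitable origin, contains an elementary generator.*

*Proof.* Suppose that all elements of $\mathfrak l$ are nilpotent. They commute, so $T\neq0$. Either $T$ is a null line, or it contains a non-null vector and (2.3) gives an elementary translation in $\mathfrak a$.

Now suppose that some $X+P_v\in\mathfrak a$ has a linear part with an eigenvalue $\lambda\neq0$. Then there is an $\mathfrak l$-invariant plane $U$ on which $X$ is invertible:

- If $\lambda$ is not real, take a common eigenvector of $\mathfrak l$ in the complex $\lambda$-eigenspace of $X$. Its real and imaginary parts span $U$.
- If $\lambda$ is real, $-\lambda$ is also an eigenvalue, since $X$ is skew. As $\langle Xx,x\rangle=0$, both eigenspaces consist of null vectors and so are lines. Their sum is $U$.

On $U$ the scalar product has the same rank as the alternating form $\langle Xx,y\rangle$. This rank is even, and it is nonzero because $q\le1$. Hence $V=U\oplus U^\perp$, and both summands are $\mathfrak l$-invariant.

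Since $XU=U$, we can move the origin so that $v\in U^\perp$. For every $Y+P_w\in\mathfrak a$, eq. (2.1) gives $Xw=Yv\in U^\perp$, and therefore $w\in U^\perp$. Thus $\mathfrak a\subset o(U)\oplus e(U^\perp)$. The one-dimensional algebra $o(U)$ then commutes with $\mathfrak a$, so it lies in $\mathfrak a$. $\square$

A change of origin within $U^\perp$ does not affect a generator with support $U$. Induction on $\dim V$ therefore gives the following.

**Proposition 2.1.** *Up to the choice of origin, the MASAs of $e(V)$ are exactly the algebras*
$$\mathbb R\zeta_1\oplus\dots\oplus\mathbb R\zeta_r\oplus\mathfrak b,\qquad V=U_1\oplus\dots\oplus U_r\oplus V'.$$
*Here the decomposition of $V$ is orthogonal, $\zeta_i$ is elementary with support $U_i$, and $\mathfrak b$ is a null MASA of $e(V')$, or is absent if $V'=0$.*

### 2.3 Embedding into the conformal algebra

Let $\hat V$ be the orthogonal sum of $V$ and a plane spanned by null vectors $N,\bar N$ with $\langle N,\bar N\rangle=1$. By (2.2), setting $P_v=N\wedge v$ embeds $e(V)$ in $o(\hat V)=o(p+1,q+1)$. The image is
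$$e(V)=\{Z\in o(\hat V): ZN=0\}. \tag{2.4}$$
Indeed, if $ZN=0$, then $v=Z\bar N$ lies in $V$, and $Z-N\wedge v$ annihilates both $N$ and $\bar N$.

Conjugations by $E(V)$ are induced by $O(V)$ and the elements $\exp(N\wedge c)$ of $O(\hat V)$. On $\hat V$, the operator $X+P_v$ has the eigenvalues of $X$ and two further zeros.

## 3 MASAs of e(p,0)

**Theorem 3.1.** *The $E(p,0)$ conjugacy classes of MASAs of $e(p,0)$ are represented by*
$$\{L_{12},L_{34},\dots,L_{2l-1,2l},\;P_{2l+1},\dots,P_p\},\qquad 0\le 2l\le p.$$
*These algebras are mutually inequivalent, even under $O(p+1,1)$. The only indecomposable ones are $\{P_1\}$ for $p=1$ and $\{L_{12}\}$ for $p=2$.*

*Proof.* A Euclidean space has no null line, so Proposition 2.1 gives the list. The dimension $p-l$ distinguishes its members. An indecomposable member must have a single summand, and the two members with a single summand are clearly indecomposable. $\square$

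## 4 MASAs of e(p,1)

### 4.1 Null MASAs

Put $n=e_0-e_1$ and $\bar n=e_0+e_1$, so that $\langle n,\bar n\rangle=-2$ and $n\wedge e_j=L_{0j}-L_{1j}$. Let $W$ be the span of $e_2,\dots,e_p$.

**Theorem 4.1.** *Up to conjugacy, the null MASAs of $e(p,1)$ are*
$$\mathfrak h(a)=\{P_0-P_1,\;\;L_{0j}-L_{1j}+a_jP_j\ \ (2\le j\le p)\},\qquad p\ge2,\quad a_j\in\mathbb R, \tag{4.1}$$
$$\mathfrak s(\kappa)=\{P_0-P_1,\;\;L_{02}-L_{12}+\kappa(P_0+P_1)\},\qquad p=2,\quad \kappa\neq0. \tag{4.2}$$
*All of them are indecomposable.*

*Proof.* Let $\mathfrak a$ be null. After a rotation, $T=\mathbb Rn$. Each $X\in\mathfrak l$ induces a nilpotent skew operator on the Euclidean space $n^\perp/\mathbb Rn$, and such an operator is zero. So $XW\subset\mathbb Rn$, and $X$ agrees on the hyperplane $n^\perp$ with $n\wedge u$ for some $u\in W$. A skew operator has even rank, so $X=n\wedge u$.

A vector of $W$ orthogonal to every such $u$ lies in $T$, and is therefore zero. Hence $\mathfrak l=n\wedge W$. Also $W\ne0$, because $T\neq V$. By (2.3), $\mathfrak a$ is spanned by $P_n$ and the elements
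$$\xi_u=n\wedge u+P_{Au}+\varphi(u)P_{\bar n},\qquad u\in W,$$
where $A:W\to W$ and $\varphi:W\to\mathbb R$ are linear. By (2.1) and (2.2), the commutator $[\xi_u,\xi_v]$ is the translation by
$$\big(\langle Au,v\rangle-\langle u,Av\rangle\big)\,n+2\big(\varphi(u)v-\varphi(v)u\big). \tag{4.3}$$
This vanishes for all $u,v$ exactly when $A$ is symmetric and either $\varphi=0$ or $\dim W=1$.

If $\varphi=0$, diagonalizing $A$ gives (4.1). If $\varphi\ne0$, then $A$ is a scalar. Moving the origin to $c$ adds the scalar $\langle n,c\rangle$ to $A$, so we can make $A=0$. This gives (4.2).

Conversely, (4.1) and (4.2) are Abelian by (4.3). Their linear parts $n\wedge W$ are nilpotent with common kernel $\mathbb Rn$. Suppose that $Y+P_w$ commutes with one of these algebras. Then $Yn=0$, and $n\wedge Yu=[Y,n\wedge u]=0$ for all $u\in W$. So $YW\subset\mathbb Rn$, and as above $Y=n\wedge v$ with $v\in W$. Subtracting $\xi_v$ leaves a translation in the centralizer, which must be a multiple of $P_n$. This proves maximality.

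Finally, each summand of an invariant decomposition would contain a nonzero vector of $T$, by nilpotency. Since $T$ is a line, no such decomposition exists. $\square$

### 4.2 The decomposition theorem

**Theorem 4.2.**

1. *Up to conjugacy, the indecomposable MASAs of $e(k,1)$ are $\{P_0\}$ for $k=0$, $\{L_{01}\}$ for $k=1$, $\mathfrak s(\kappa)$ for $k=2$, and $\mathfrak h(a_2,\dots,a_k)$ for every $k\ge2$.*

2. *Up to conjugacy, the MASAs of $e(p,1)$ are exactly the direct sums obtained from an orthogonal decomposition*
$$M(p,1)=M(k,1)\oplus l\,M(2,0)\oplus m\,M(1,0),\qquad p=k+2l+m, \tag{4.4}$$
*by taking an algebra of part 1 (the* core*) on $M(k,1)$, the rotation on each plane, and the translation on each line.*

3. *Two such sums are conjugate under $E(p,1)$ if and only if they have the same $k,l,m$ and, when $k\ge2$, either both cores are of type $\mathfrak s$, or the cores are $\mathfrak h(a)$ and $\mathfrak h(a')$ and, after reordering,*
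$$a'_j=\rho a_j+\sigma\quad(2\le j\le k)\qquad\text{for some }\rho\ne0,\ \sigma\in\mathbb R. \tag{4.5}$$

4. *Under the identity component of $E(k,1)$, the algebras $\mathfrak s(\kappa)$ and $\mathfrak s(\kappa')$ are conjugate if and only if $\kappa\kappa'>0$. The algebras $\mathfrak h(a)$ and $\mathfrak h(a')$ are conjugate if and only if (4.5) holds with $\rho>0$.*

*Proof.* In Proposition 2.1 exactly one summand of $V$ contains timelike vectors. It carries a timelike translation, a boost, or a null MASA. With Theorem 4.1 this proves part 2. An indecomposable MASA has $l=m=0$. Every core is indecomposable, the boost because its two invariant lines are null. This proves part 1.

*Sufficiency in parts 3 and 4.* We use the following transformations.

- Moving the origin to $c$ adds $\langle n,c\rangle$ to every $a_j$.
- The isometry $n\mapsto\rho^{-1}n$, $\bar n\mapsto\rho\bar n$, fixing $W$, multiplies $a_j$ by $\rho$ and $\kappa$ by $\rho^2$. It lies in the identity component if $\rho>0$.
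- The reflection $e_2\mapsto-e_2$ reverses $\kappa$ and preserves $\mathfrak h(a)$.
- Permuting $e_2,\dots,e_k$ permutes the $a_j$. Composing with the reflection if necessary, we can do this by a rotation.

*Necessity.* The number $2l$ is the largest number of nonreal eigenvalues of an element of $\mathfrak l$. The number $m$ is the largest dimension of a positive definite subspace of $T$. Hence $l$, $m$ and $k$ are invariants.

Let $k\geq2$, and let $g(x)=Gx+c$ carry one sum to another. For both sums $T\cap T^\perp=\mathbb Rn$, so $Gn=\rho^{-1}n$ for some $\rho\neq0$. The function $t(x)=-\langle n,x\rangle$ therefore satisfies
$$t(gx)=\rho\,t(x)+\sigma,\qquad \sigma=t(c). \tag{4.6}$$
With core $\mathfrak h(a)$, all fields of the algebra are tangent to the hyperplanes $t=\text{const}$. With core $\mathfrak s(\kappa)$ they are not. So these two types are never conjugate.

At the point $x$, the field $n\wedge e_j+a_jP_j$ has the value
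$$\big(a_j-t(x)\big)e_j \pmod{\mathbb Rn}. \tag{4.7}$$
Hence, at a generic point of the hyperplane $t=s$, the fields of a sum with core $\mathfrak h(a)$ span a space of dimension
$$k+l+m-\#\{j:a_j=s\}.$$
Conjugation preserves this dimension, so (4.6) gives (4.5).

If $g$ is in the identity component, then $\rho>0$ and $\det G=1$. This completes part 4 for $\mathfrak h$. For $\mathfrak s$, the matrix of $G$ in the basis $n,e_2,\bar n$ is triangular, with diagonal $\rho^{-1},1,\rho$. So $g$ takes $n\wedge e_2+\kappa P_{\bar n}$ to $\rho^{-1}n\wedge e_2+\rho\kappa P_{\bar n}$ plus a translation along $n^\perp$. Thus $\kappa'=\rho^2\kappa$. $\square$

To obtain the representatives of [1, Theorem 4.3], scale $\kappa$ to $\pm1$ and use (4.5) to arrange
$$a=0\qquad\text{or}\qquad \sum a_j=0,\quad a_2=1\ge|a_3|\ge\dots\ge|a_k|. \tag{4.8}$$
The case $\kappa=0$ of [1] is $\mathfrak h(0)$ with $k=2$.

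Two nonzero multisets of the form (4.8) can satisfy (4.5) only with $\sigma=0$ and $\rho=\pm1$. Distinct ones are therefore inequivalent under the identity component, as stated in [1]. Under the full group, $\kappa=1$ and $\kappa=-1$ are identified, and so are $a$ and $-a$. The second identification matters when $-1$ occurs among the $a_j$, and it must be added to part 3 of the theorem in [1]. For example,
$$(1,-1,\tfrac12,-\tfrac14,-\tfrac14)\qquad\text{and}\qquad(1,-1,-\tfrac12,\tfrac14,\tfrac14)$$
give conjugate MASAs of $e(6,1)$.

A MASA is *splitting* if, for some origin, it is the sum of $\mathfrak l$ and its translations. This means that at some point all its fields take values in $T$. By (4.2) and (4.7), the nonsplitting MASAs are those with core $\mathfrak s(\kappa)$, or with core $\mathfrak h(a)$ and the $a_j$ not all equal. This recovers the division made in [1, Theorems 4.1 and 4.2].

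## 5 Embedding of the MASAs into the conformal algebra

### 5.1 The null cores in o(p+1,2)

Number the basis so that the $m$ lines in (4.4) are spanned by $e_{k+1},\dots,e_{k+m}$. The vectors $n$ and $N$ span a totally null plane $F\subset\hat V$. A MASA with core $\mathfrak h(a)$ becomes
$$\mathfrak a=\{N\wedge n,\;\;f_j\wedge e_j\ \ (2\le j\le k+m)\}\oplus l\,o(2),\qquad
f_j=\begin{cases}n+a_jN,& j\le k,\\ N,& j>k.\end{cases} \tag{5.1}$$
The lines $\mathbb Rf_j$ form a multiset $S(\mathfrak a)$ of $p-2l-1$ points on the projective line of $F$. In the evident coordinate it is $(a_2,\dots,a_k,\infty,\dots,\infty)$.

For the core $\mathfrak s(\kappa)$, the generator $Z=n\wedge e_2+\kappa N\wedge\bar n$ acts by
$$\bar N\mapsto\kappa\bar n,\qquad \bar n\mapsto-2e_2,\qquad e_2\mapsto-n,\qquad n\mapsto2\kappa N, \tag{5.2}$$
and annihilates $N,e_3,\dots,e_p$.

### 5.2 Classification under O(p+1,2)

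**Theorem 5.1.** *Two MASAs of $e(p,1)$ are conjugate under $O(p+1,2)$ if and only if the following conditions hold.*

1. *They have the same $l$.*
2. *Their cores are of the same type: $\{P_0\}$, $\{L_{01}\}$, $\mathfrak s$ or $\mathfrak h$.*
3. *For type $\mathfrak h$, their multisets $S$ differ by an element of $PGL(2,\mathbb R)$.*

*Proof.* The nonreal eigenvalues determine $l$, as before. The algebra has dimension $p-l+1$ for the core $\{P_0\}$, and $p-l$ otherwise. Only the core $\{L_{01}\}$ produces nonzero real eigenvalues. The common kernel of (5.1) on $\hat V$ is $F$, whereas the kernel of (5.2) contains no totally null plane. So conditions 1 and 2 are necessary. For the first three types they are also sufficient, by Theorem 4.2.

An isometry of $\hat V$ conjugating two algebras (5.1) preserves their common kernel $F$. For $0\neq f\in F$, comparing coefficients in (5.1) gives
$$\{w\in F^\perp: f\wedge w\in\mathfrak a\}=F\oplus\operatorname{span}\{e_j: f_j\in\mathbb Rf\}.$$
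The dimension of this space is $2$ plus the multiplicity of $\mathbb Rf$ in $S(\mathfrak a)$. Hence the induced projective map carries one multiset to the other.

Conversely, every element of $GL(F)$ extends to an isometry of $\hat V$ fixing $e_2,\dots,e_p$: let it act by its inverse transpose on the dual null plane spanned by $\bar n$ and $\bar N$. The extension rescales $N\wedge n$ and replaces each $f_j$ in (5.1) by its image. A permutation of the $e_j$ completes the conjugation. $\square$

The four types are the four items of [1, Theorem 5.1]. For type $\mathfrak h$ we can move all points of $S$ away from $\mathbb Rn$ and take $f_j=N+b_jn$. This gives the generators $P_j+b_j(L_{0j}-L_{1j})$ used there, and the $b_j$ can be normalized as in (4.8).

That normalization still leaves repetitions. Since $PGL(2,\mathbb R)$ is transitive on triples of distinct points, $b=(1,-1,0)$ and $b=(1,-\frac23,-\frac13)$ give conjugate subalgebras of $o(5,2)$. The sign retained in [1] for type $\mathfrak s$ is also removable, by Theorem 4.2.

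### 5.3 Maximality in the conformal algebra

**Theorem 5.2.** *A MASA $\mathfrak a$ of $e(p,q)$, with $q\le1$, is a MASA of $o(p+1,q+1)$ except in exactly two cases:*

1. *$\mathfrak a$ contains no nonzero translation;*
2. *$\mathfrak a$ has core $\mathfrak h(a)$ with all $a_j$ equal, and $m=0$.*

*Proof.* Take $\mathfrak a$ in the form given by Theorem 3.1 or 4.2. In case 1 it lies in $o(V)$ and commutes with the dilation $N\wedge\bar N$. In case 2 we may take $a=0$, and then $\mathfrak a$ commutes with $n\wedge\bar N$ by (2.2). Neither of these elements lies in $e(V)$.

In the remaining cases, let $Y\in o(\hat V)$ commute with $\mathfrak a$. By (2.4) it suffices to show that $YN=0$.

For $f\ne0$ put $\pi_fx=\langle f,x\rangle f$. If $Y$ commutes with $\pi_f$, then $\langle f,x\rangle Yf=-\langle Yf,x\rangle f$ for all $x$. This forces $Yf=\gamma f$ with $\gamma=-\gamma$, so $Yf=0$. Moreover, if $f$ is null and $e\perp f$, then
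$$(f\wedge e)^2=-\langle e,e\rangle\,\pi_f .$$
At least one of the following applies.

- The algebra contains a non-null translation $N\wedge e$. Its square is a nonzero multiple of $\pi_N$, so $YN=0$.
- The core is $\mathfrak h(a)$ with the $a_j$ not all equal. Squaring the generators $f_j\wedge e_j$ gives $Yf_j=0$. The $f_j$ span $F$, so $YN=0$.
- The core is $\mathfrak s(\kappa)$. By (5.2), $Z^4=4\kappa^2\pi_N$, so $YN=0$. $\square$

The second exception is noted in [1, Section 5.3]. The first must be added to [1, Theorem 3.2]. Its smallest instance is $\{L_{12}\}\subset e(2,0)$.

## 6 Conclusions

The list of MASAs of $e(p,0)$ and $e(p,1)$ follows from Lemmas 2.1 and 2.2 and the commutator (4.3). Conjugacy is decided by Theorems 3.1 and 4.2 for the isometry groups, and by Theorems 3.1 and 5.1 for the conformal groups.

The proof also gives the parameters $a_j$ a geometric meaning. They locate the parallel null hyperplanes on which the orbits lose dimension, and hence where the associated ignorable coordinates break down.

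The argument depends on the absence of totally null planes in $M(p,q)$. It does not cover $q\ge2$, for which we refer to [3].
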